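\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{\textbf{Nonlinear stability of static universes with torsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the static Friedmann-like universes of Einstein-Cartan gravity with vectorial torsion. Their stability was previously known only against linear, homogeneous and isotropic perturbations. Here we determine it for the full nonlinear equations, with no symmetry assumed, for compact spatial sections and a perfect fluid with $p=w\rho$ and $0\leq w\leq1$. The field equations single out one relation between the torsion scalar and the density that allows for density gradients. With this relation, a static model is stable if and only if its torsion scalar is positive and its spatial sections are either hyperbolic, or flat with $w>0$. In these cases small perturbations decay exponentially and the spacetime is future complete. In particular, the hyperbolic dust model has no Jeans instability on any scale and forms no caustics, and we obtain its optimal decay rate. For $w<1$, the stable hyperbolic model also attracts all the expanding open Friedmann-like universes, together with their small inhomogeneous perturbations. In contrast, the flat dust model, which passes the homogeneous linear test, is unstable. Arbitrarily small perturbations make it singular in finite time.
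\end{abstract}

\section{Introduction}\label{sI}
In the Einstein-Cartan (EC) theory of gravity the affine connection may have an antisymmetric part, the torsion, which the field equations tie algebraically to the spin of the matter~\cite{HHKN}. Few torsion fields are compatible with spatial homogeneity and isotropy~\cite{T}. The simplest is vectorial and is described by one scalar, $\phi$. Kranas, Tsagas, Barrow and Iosifidis~\cite{KTBI} obtained the Friedmann, Raychaudhuri and continuity equations for this field, and showed that it can greatly alter the Friedmann-Robertson-Walker (FRW) universes. Their models have since been studied as dynamical systems~\cite{BTF} and compared with observations~\cite{obs}, in each case with the FRW symmetry imposed exactly.

The change is especially marked for static spacetimes. The Einstein universe of general relativity is closed and unstable~\cite{E}, even though many of its inhomogeneous modes are neutrally stable~\cite{BEMT}. With torsion there are static models for all three values of the curvature index $K$. It was found in~\cite{KTBI} that those with $\phi>0$ and $K=0,-1$ are stable against linear, homogeneous and isotropic perturbations. The authors cautioned that inhomogeneous perturbations might overturn this conclusion. There is good reason for caution, since dust is prone to the Jeans instability and to caustics, while fluids with pressure tend to form shocks. To our knowledge the question has remained open, even at the linear level. Other stability studies of static EC universes are linear and use a different matter model, the averaged Weyssenhoff fluid~\cite{WF}.

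We will settle the question for the nonlinear equations, without symmetry, assuming compact spatial sections and $p=w\rho$ with $0\leq w\leq1$. We first extend the evolution equations of~\cite{KTBI} to inhomogeneous spacetimes. In doing so we find that, if $\phi$ is a function of the density, only $\phi\propto\rho^{w/(1+w)}$ leaves room for density gradients. For dust this is the constant torsion assumed in~\cite{KTBI}. Our main result is the following classification.
\begin{quote}
\emph{A static universe with non-zero torsion is nonlinearly stable if and only if $\phi>0$ and either $K=-1$, or $K=0$ and $w>0$.}
\end{quote}
In the stable cases the perturbed spacetime is future complete and returns to a static state exponentially fast (Theorem~\ref{th1}). For $w<1$, the stable hyperbolic model is also the final state of every expanding open Friedmann-like universe, and of all nearby inhomogeneous ones (Corollary~\ref{cor1}). The flat dust model, on the other hand, collapses as soon as the spatial curvature exceeds the squared shear at a single point (Theorem~\ref{th2}). The linear verdict of~\cite{KTBI} is therefore confirmed for hyperbolic space, but reversed for flat space filled with dust.

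The proof combines several known ideas. The curvature of a connection with vectorial torsion is closely related to that of a conformally rescaled metric~\cite{Y}. This lets us use the 1+3 covariant equations of general relativity~\cite{TCM}, which Friedrich and Reula have shown to be suited to energy estimates~\cite{FR}. Corrected energies for damped waves underlie the stability theorems for the Milne universe, in vacuum~\cite{AM} and with dust~\cite{FOW}. Those theorems do not apply here, since their matter becomes negligible at late times, whereas ours keeps a fixed density. The key step below is that, to linear order, the density and the shear each obey a closed damped wave equation, whose potential energy is positive when $K=-1$.\footnote{The local existence of solutions, the commutator estimates and an inequality needed for flat space are given in three appendices.}

\section{Inhomogeneous spacetimes with torsion}\label{sIST}
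Torsion does not propagate in the EC theory, so its form is part of the description of the matter. We keep the field equations, the fluid and the form of the torsion used in~\cite{KTBI}, and drop the FRW symmetry.

\subsection{Torsion and field equations}\label{ssTFE}
With signature $(-,+,+,+)$ and $\kappa=8\pi G$, the system is
\begin{equation}
R_{ab}-{\frac12}\,Rg_{ab}=\kappa(\rho u_au_b+ph_{ab})-\Lambda g_{ab}\,,\qquad S_{abc}=2\phi\,h_{a[b}u_{c]}\,. \label{EC}
\end{equation}
Here $R_{ab}$ is the Ricci tensor of the metric connection with torsion $S^a{}_{bc}=\Gamma^a{}_{[bc]}$, $u_a$ is the 4-velocity of the fluid and $h_{ab}=g_{ab}+u_au_b$. The Cartan equations only express the spin through $S_{abc}$, so they add no condition. We assume throughout that $\rho>0$, $\phi\neq0$, $\Lambda>0$ and $p=w\rho$, with $w$ constant and $0\leq w\leq1$.

Let tildes denote Levi-Civita quantities and set $W_a=-2\phi u_a$. Then $\Gamma^a{}_{bc}=\tilde\Gamma^a{}_{bc}+\delta^a{}_cW_b-g_{bc}W^a$, which gives
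\begin{equation}
R_{ab}=\tilde R_{ab}-2\tilde\nabla_bW_a+2W_aW_b-\left(\tilde\nabla^cW_c+2W^cW_c\right)g_{ab}\,. \label{Ric}
\end{equation}
The source in (\ref{EC}) is symmetric, so $\tilde\nabla_{[b}W_{a]}=0$ and locally $W_a=\partial_a\psi$. The flow is therefore irrotational, and the level sets of $\psi$ are the rest spaces of the fluid. Moreover, (\ref{Ric}) is then the Levi-Civita Ricci tensor of $\hat g_{ab}=\e^{2\psi}g_{ab}$ (cf.~\cite{Y}). Hence (\ref{EC}) states that $\hat g_{ab}$ solves Einstein's equations for a perfect fluid with
\begin{equation}
\hat u^a=\e^{-\psi}u^a\,,\qquad \hat\rho=\e^{-2\psi}(\rho+\Lambda/\kappa)\,,\qquad \hat p=\e^{-2\psi}(p-\Lambda/\kappa)\,. \label{hat}
\end{equation}
The metric $\hat g_{ab}$ is only a tool. All our results refer to the physical metric $g_{ab}$.

\subsection{The torsion scalar}\label{ssTS}
In an FRW spacetime $\phi$ is a free function of time, but its spatial dependence is not free. Let $\D$ be the Levi-Civita derivative of the rest spaces. Since $\phi u_a$ is a gradient, the 4-acceleration is $A_a=-\D_a\ln|\phi|$. Since $\D_a\psi=0$, the Euler equation of the fluid (\ref{hat}) reads $(\rho+p)A_a=-\D_ap$. Together these give
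\begin{equation}
\D_a\left(\phi\,\rho^{-w/(1+w)}\right)=0\,. \label{rigid}
\end{equation}
Suppose that the spin, and hence $\phi$, is a function of the density. Then (\ref{rigid}) forces $\D_a\rho=0$ wherever $\dd\ln|\phi|/\dd\ln\rho\neq w/(1+w)$. The only relation that admits general density perturbations is therefore
\begin{equation}
\phi=\phi_0\left({\frac{\rho}{\rho_0}}\right)^{w/(1+w)}\,,\qquad\mathrm{where}\qquad \rho_0={\frac{2\Lambda}{\kappa(1+3w)}}\,, \label{closure}
\end{equation}
and we adopt it from now on. The choice of $\rho_0$ is just a normalisation of the constant $\phi_0$. For dust, (\ref{closure}) is the assumption $\phi=\phi_0$ of~\cite{KTBI}. For $w>0$, a constant $\phi$ would exclude density gradients altogether.

\subsection{Kinematics and curvature}\label{ssKC}
Reversing the signs of both $u_a$ and $\phi$ leaves (\ref{EC}) unchanged. The case $\phi_0<0$ is thus the time reverse of $\phi_0>0$, and we take $\phi_0>0$ until \S~\ref{sUM}. We choose units in which $2\phi_0=1$, use $t=\psi$ as time, and take comoving spatial coordinates. Defining $\ve$ by $\rho=\rho_0\e^{(1+w)\ve}$, we have
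\begin{equation}
\dd s^2=-N^2\dd t^2+\gamma_{ij}\dd x^i\dd x^j\,,\qquad N={\frac{1}{2\phi}}=\e^{-w\ve}\,,\qquad A_i=-w\D_i\ve\,.
\end{equation}
Let $\Theta=\tilde\Theta+6\phi$ be the torsional volume scalar and $\sigma_{ij}$ the shear. Then
\begin{equation}
\partial_t\gamma_{ij}=2\chi_{ij}\,,\qquad \chi_{ij}=N\sigma_{ij}+\left({\frac13}\,N\Theta-1\right)\gamma_{ij}\,. \label{chi}
\end{equation}
Let $E_{ij}$ and $B_{ij}$ be the electric and magnetic parts of the Riemannian Weyl tensor. A prime will denote $N$ times the projected Levi-Civita derivative along $u^a$, so that $\gamma_{ij}'=0$, and on scalars the prime is $\partial_t$. Angled brackets denote the symmetric trace-free part. We also write $|\sigma|^2=\sigma_{ij}\sigma^{ij}$, $(\dv\sigma)_i=\D^j\sigma_{ij}$ and $\curl\sigma_{ij}=\epsilon_{kl\langle i}\D^k\sigma_{j\rangle}{}^l$. An asterisk stands for a sum of contractions with constant coefficients, whose exact form will not matter.

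We now apply to $\hat g_{ab}$ the standard 1+3 equations of an irrotational perfect fluid~\cite{TCM}. In orthonormal frames, $\Theta$, $\sigma$, $A$ and $\D$ acquire a factor $\e^{-t}$ on passing to $\hat g_{ab}$, while $E$ and $B$ acquire $\e^{-2t}$. The derivative along $\hat u^a$ is $\e^{-t}N^{-1}$ times the prime. Using (\ref{hat}), we obtain
\begin{align}
\ve'&=f(\ve)-N\Theta\,,\qquad f(\ve)={\frac{2(\kappa\rho+\Lambda)}{\kappa(1+w)\rho}}={\frac{2+(1+3w)\e^{-(1+w)\ve}}{1+w}}\,, \label{cont}\\
\Theta'&=\Theta-N\left[{\frac13}\,\Theta^2+|\sigma|^2+{\frac12}\,\kappa(1+3w)(\rho-\rho_0)-\D^iA_i-|A|^2\right], \label{Ray}\\
\sigma'&=\sigma-N\left[{\frac23}\,\Theta\sigma+E-\D_{\langle i}A_{j\rangle}+\sigma*\sigma+A*A\right], \label{shear}\\
E'&=2E-N\left[\Theta E+{\frac12}\,\kappa(1+w)\rho\,\sigma-\curl B+A*B+\sigma*E\right], \label{Eeq}\\
B'&=2B-N\left[\Theta B+\curl E+A*E+\sigma*B\right]. \label{Beq}
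\end{align}
These are accompanied by the constraints
\begin{equation}
\dv\sigma={\frac23}\,\D\Theta\,,\qquad \curl\sigma=B\,, \label{divcurl}
\end{equation}
and by the Gauss equation for the Ricci tensor of $\gamma_{ij}$,
\begin{equation}
\cR_{ij}={\frac23}\left(\kappa\rho+\Lambda-{\frac13}\,\Theta^2+{\frac12}\,|\sigma|^2\right)\gamma_{ij}+E_{ij}-{\frac13}\,\Theta\sigma_{ij}+\sigma_{k\langle i}\sigma_{j\rangle}{}^k\,. \label{Gauss}
\end{equation}
In an FRW spacetime, (\ref{cont}), (\ref{Ray}) and the trace of (\ref{Gauss}) are the continuity, Raychaudhuri and Friedmann equations of~\cite{KTBI}.

\section{The static models and their perturbations}\label{sSM}
We next formulate the stability problem and separate the linear part of the equations from the rest. No approximation is made.

\subsection{Background and initial data}\label{ssBID}
The static FRW solution has $\ve=0$, $N=1$, $\Theta=3$ and $\sigma=E=B=0$. Its spatial metric $\gamma_0$ has constant curvature
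\begin{equation}
k={\frac{K}{a_0^2}}={\frac12}\,\kappa(1+w)\rho_0-1\,. \label{k}
\end{equation}
Note that $k>-1$. In general units, the static model is hyperbolic exactly when $4\phi_0^2>(1+w)\Lambda/(1+3w)$, which involves no fine tuning.

Let $\Sigma$ be any compact, connected and oriented 3-manifold carrying such a metric. Initial data are smooth fields $(\gamma,\sigma,\Theta,\rho)$ on the rest space $\{t=0\}\simeq\Sigma$, subject to\footnote{Posing the data on a compact rest space presumes that the closed form $W_a$ is exact. This is automatic if the first Betti number of $\Sigma$ vanishes. Otherwise the periods of $W_a$ are conserved, and we keep them at their static value, zero.}
\begin{equation}
\dv\sigma={\frac23}\,\D\Theta\,,\qquad \cR=2(\kappa\rho+\Lambda)-{\frac23}\,\Theta^2+|\sigma|^2\,. \label{constr}
\end{equation}
Such data are plentiful. For example, one may take $\Theta=3$, any $\gamma$ near $\gamma_0$ and any small divergence-free $\sigma$, and read off $\rho$ from (\ref{constr}). All data generate a unique smooth solution for a short time (see Appendix~\ref{aA}). We call the static model stable if all sufficiently small perturbations of its data evolve for all future time and remain small.

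\subsection{The perturbation equations}\label{ssPE}
Set $z=\ve'$, $\theta=\Theta-3$ and $\Delta=\D^i\D_i$. Differentiating (\ref{cont}), and using (\ref{Ray}), $N'=-wzN$ and $N\Theta=f-z$, gives
\begin{eqnarray}
z'&=&wN^2\Delta\ve+(wz-1)(f-z)+{\frac{\dd f}{\dd\ve}}\,z+{\frac13}\,(f-z)^2\nonumber\\
&&+\,N^2\left[|\sigma|^2-w^2|\D\ve|^2+{\frac12}\,\kappa(1+3w)(\rho-\rho_0)\right]. \label{zexact}
\end{eqnarray}
Let $Q$ denote any smooth function of $(\ve,z,\sigma,E,B,w\D\ve,w\D^2\ve)$ that vanishes to second order at the origin. Let $Q_0$ be such a function of $(\ve,z,\sigma,w\D\ve)$ alone. Since $f=3-(1+3w)\ve+\dots$, our equations become
\begin{align}
&\theta=-z-\ve+Q_0\,, \label{P1}\\
&z'+2z-wN^2\Delta\ve+\mu\ve=Q_0\,,\qquad \mu=-(1+3w)k\,, \label{P2}\\
&\sigma'=\xi+Q\,,\qquad \xi_{ij}\equiv-\sigma_{ij}-E_{ij}-w\D_{\langle i}\D_{j\rangle}\ve\,, \label{P3}\\
&E'+E-N\curl B+(1+k)\sigma=Q\,,\qquad B'+B+N\curl E=Q\,, \label{P4}\\
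&\cR_{ij}-2k\gamma_{ij}={\frac43}\left[(1+k)\ve-\theta\right]\gamma_{ij}+E_{ij}-\sigma_{ij}+Q\,. \label{P5}
\end{align}
Equation (\ref{P2}) already shows the mechanism. Torsion supplies the friction term $2z$. The Jeans term $\mu\ve$ depends on the matter only through the spatial curvature, and it is a restoring force when $k<0$.

\section{The stable models}\label{sStM}
In this section we assume that either $k<0$, or $k=0$ and $w>0$. We will construct an energy that controls the perturbation and decays exponentially.

\subsection{The size of the perturbations}\label{ssSP}
Fix an integer $s\geq2$. On each rest space, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm of $\gamma$, and let $\|\cdot\|_j$ be the Sobolev norm $H^j$. Differences of metrics are measured with $\gamma_0$. Define
\begin{align}
\cN^2&=\|E\|_s^2+\|B\|_s^2+\|\sigma\|_{s+1}^2+\|z\|_{s+1}^2+\|\ve\|_{s+1}^2+w\|\ve\|_{s+2}^2\,, \label{Nnorm}\\
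\cL^2&=\|\ve\|^2+\|z\|^2+\|\sigma\|^2+\|\xi\|^2\,.
\end{align}
We work on a time interval $[0,t_1]$ on which
\begin{equation}
\cN+\|\gamma-\gamma_0\|_{s+1}\leq\delta\,, \label{boot}
\end{equation}
where $\delta$ is small. Below, $c$ and $C$ are positive constants that may depend on the background (including $w$), but not on $\delta$ or $t_1$.

Under (\ref{boot}) the Sobolev norms of $\gamma$ and $\gamma_0$ are uniformly equivalent up to order $s+1$. We may therefore use the embedding $H^2\subset L^\infty$ and the usual product and interpolation inequalities,
\begin{equation}
\|\D^aJ_1*\D^lJ_2\|\leq C\|J_1\|_m\|J_2\|_j\,,\qquad \|J\|_j\leq\eta\|J\|_{j+1}+C_\eta\|J\|\,. \label{Sob}
\end{equation}
The first holds for $a+l\leq j\leq m$ and $m\geq2$, and the second for every $\eta>0$. It follows that $\|Q\|_s+\|Q_0\|_{s+1}\leq C\cN^2$. Then (\ref{chi}), (\ref{P1}) and (\ref{P5}) give
\begin{equation}
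\|\chi\|_{s+1}+\|\theta\|_{s+1}+\|N-1\|_{s+2}+\|N'\|_{s+1}+\|\cR_{ij}-2k\gamma_{ij}\|_s\leq C\cN\,. \label{aux}
\end{equation}
We also have $\|E\|\leq\|\xi\|+\|\sigma\|+Cw\|\ve\|_2$ and $\|B\|\leq C\|\sigma\|_1$. Interpolation thus yields
\begin{equation}
\|E\|_{s-1}+\|B\|_{s-1}+\|\sigma\|_s+w\|\ve\|_{s+1}\leq\eta\,\cN+C_\eta\cL\,. \label{low}
\end{equation}
Finally, for any spatial tensor $J$,
\begin{equation}
{\frac{\dd}{\dd t}}\|J\|^2=2\langle J,J'\rangle+\int_\Sigma|J|^2\chi^i{}_i\,,\qquad (\D J)'=\D J'+\chi*\D J+\D\chi*J\,. \label{comm}
\end{equation}
The time dependence of $\gamma$ therefore adds only cubic terms to our energy identities.

\subsection{The lowest-order energy}\label{ssLOE}
Consider first a damped oscillator, $X'=Y$ and $Y'+2Y+PX=0$, where $P$ is a symmetric operator. For $0<b<1$ we have
\[
X'=(Y+bX)-bX\,,\qquad (Y+bX)'=-(2-b)(Y+bX)-[P-b(2-b)]X\,.
\]
Hence the quantity
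\begin{equation}
F[X,Y]=\|Y+bX\|^2+\langle PX,X\rangle-b(2-b)\|X\|^2 \label{F}
\end{equation}
satisfies
\begin{equation}
{\frac{\dd F}{\dd t}}=-2bF-4(1-b)\|Y+bX\|^2\leq-2bF\,. \label{dF}
\end{equation}

By (\ref{P2}), the pair $(\ve,z)$ is such an oscillator with $P_1=-w\Delta+\mu$, up to an error whose $L^2$ norm is at most $C\cN^2$. We claim that the same holds for $(\sigma,\xi)$. Writing $\simeq$ for equality up to such errors, (\ref{P3}), (\ref{P4}) and (\ref{comm}) give $\sigma'\simeq\xi$ and
\begin{eqnarray}
\xi'&\simeq&-\xi+E-\curl B+(1+k)\sigma-w\D_{\langle i}\D_{j\rangle}z\nonumber\\
&=&-2\xi+k\sigma-\curl B-w\D_{\langle i}\D_{j\rangle}(z+\ve)\,.
\end{eqnarray}
In the second line we used the definition of $\xi$ to eliminate $E$. By (\ref{P1}) we may replace $z+\ve$ with $-\theta$. The constraints (\ref{divcurl}) then express both $B$ and $\D\theta$ through the shear, so that
\begin{equation}
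\xi'+2\xi+P_2\sigma\simeq0\,,\qquad P_2\sigma=\curl\curl\sigma-{\frac32}\,w\D_{\langle i}(\dv\sigma)_{j\rangle}-k\sigma\,.
\end{equation}
Both operators are symmetric, with
\begin{equation}
\langle P_1\ve,\ve\rangle=w\|\D\ve\|^2+\mu\|\ve\|^2\,,\qquad
\langle P_2\sigma,\sigma\rangle=\|\curl\sigma\|^2+{\frac32}\,w\|\dv\sigma\|^2-k\|\sigma\|^2\,. \label{forms}
\end{equation}
No splitting into scalar, vector and tensor modes is needed. Setting $F_0=F[\ve,z]+F[\sigma,\xi]$, we conclude from (\ref{comm}) and (\ref{dF}) that
\begin{equation}
{\frac{\dd F_0}{\dd t}}\leq-2bF_0+C\cN^3\,. \label{dF0}
\end{equation}

It remains to choose $b$. When $k<0$, both operators are bounded below by $|k|$. We then take any $b$ with $b(2-b)<|k|$, that is
\begin{equation}
0<b<\beta_*\equiv1-\sqrt{1+k}\,. \label{beta}
\end{equation}
When $k=0$ and $w>0$, the forms (\ref{forms}) do not control the spatial averages of $\ve$ and $\sigma$. These are controlled by the Gauss equation instead, provided that $b$ is small (see Appendix~\ref{aC}). In either case,
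\begin{equation}
F_0\geq c\cL^2-C\cN^3\,. \label{F0pos}
\end{equation}

\subsection{The highest-order energy}\label{ssHOE}
The errors above involve derivatives that $F_0$ does not control. To reach them, put $X=\D^{s+1}\ve$ and $Y=\D^{s+1}z$, and differentiate (\ref{P2}) and (\ref{P4}). As shown in Appendix~\ref{aB}, the result is
\begin{align}
&X'=Y+r_1\,,\qquad (\D X)'=\D Y+r_2\,,\qquad Y'+2Y-w\D^i(N^2\D_iX)+\mu X=r_3\,, \label{top1}\\
&(\D^sE)'+\D^sE-N\curl\D^sB=r_4\,,\qquad (\D^sB)'+\D^sB+N\curl\D^sE=r_5\,, \label{top2}
\end{align}
where the curl acts on the last two indices and
\begin{equation}
\|r_1\|+w\|r_2\|+\|r_3\|+\|r_4\|+\|r_5\|\leq C\cN^2+\eta\,\cN+C_\eta\cL\,. \label{rem}
\end{equation}
Accordingly, we define
\begin{equation}
\cT=\|\D^sE\|^2+\|\D^sB\|^2+\|Y+bX\|^2+w\|N\D X\|^2+[\mu-b(2-b)]\,\|X\|^2\,.
\end{equation}
The last three terms are (\ref{F}) for $P=-w\D^i(N^2\D_i\,\cdot\,)+\mu$. They obey (\ref{dF}), up to the remainders and to cubic terms containing $\chi$ or $N'$. In the derivative of the first two terms, the curls combine into $N$ times a divergence. Integrating by parts leaves only a cubic term containing $\D N$. The undifferentiated terms of (\ref{top2}) give decay at the rate $2>2b$. Hence, for every $\eta>0$,
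\begin{equation}
{\frac{\dd\cT}{\dd t}}\leq-2b\cT+\eta\,\cN^2+C_\eta\cL^2+C\cN^3\,. \label{dT}
\end{equation}

Next we check that $\cT$ and $\cL$ together control $\cN$. If $k<0$, the coefficient of $\|X\|^2$ is positive. If $k=0$, then $w>0$ and $\|X\|$ is among the lower-order terms in (\ref{low}). By interpolation and (\ref{low}), every term of (\ref{Nnorm}) except the shear is thus bounded by $C(\cT+C_\eta\cL^2)+\eta\,\cN^2$. The shear is recovered from the elliptic system (\ref{divcurl}), which gives (see Appendix~\ref{aB})
\begin{equation}
\|\sigma\|_{s+1}\leq C\left(\|B\|_s+\|\theta\|_{s+1}+\|\sigma\|\right), \label{ell}
\end{equation}
where $\|\theta\|_{s+1}\leq C(\|z\|_{s+1}+\|\ve\|_{s+1})$. This step avoids the loss of a derivative that usually affects dust. Taking $\eta$ small, we arrive at
\begin{equation}
c\,\cN^2\leq\cT+C\cL^2\,. \label{Tpos}
\end{equation}

\subsection{Global evolution}\label{ssGE}
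Fix $0<\beta<b$ and set $\cE=\cT+MF_0$. By (\ref{F0pos}) and (\ref{Tpos}), if $M$ is large and $\delta$ is small depending on $M$, then
\begin{equation}
c\left(\cN^2+M\cL^2\right)\leq\cE\leq C_M\cN^2\,,
\end{equation}
with $c$ independent of $M$. Adding (\ref{dT}) to $M$ times (\ref{dF0}) gives
\begin{equation}
{\frac{\dd\cE}{\dd t}}\leq-2b\cE+\eta\,\cN^2+C_\eta\cL^2+C_M\cN^3\,.
\end{equation}
Choose first $\eta$ small, then $M$ large, and finally $\delta$ small. The last three terms then sum to at most $2(b-\beta)\cE$, so $\dd\cE/\dd t\leq-2\beta\cE$.

We measure the initial perturbation by
\begin{equation}
d=\left(\|\gamma-\gamma_0\|_{s+2}+\|\sigma\|_{s+1}+\|\theta\|_{s+1}+\|\ve\|_{s+2}\right)_{t=0}\,.
\end{equation}
For small $d$, Eqs.~(\ref{cont}), (\ref{divcurl}) and (\ref{Gauss}) give $\cN(0)\leq Cd$. Using also (\ref{chi}) and (\ref{aux}), we find that on $[0,t_1]$
\begin{equation}
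\cN\leq Cd\,\e^{-\beta t}\,,\qquad \|\partial_t\gamma\|_{s+1}\leq Cd\,\e^{-\beta t}\,,\qquad \|\gamma-\gamma_0\|_{s+1}\leq Cd\,. \label{decay}
\end{equation}
If $d$ is small enough, this implies (\ref{boot}) with $\delta/2$ in place of $\delta$. By continuity, (\ref{decay}) holds for as long as the solution exists. All higher derivatives then stay bounded on finite time intervals (see Appendix~\ref{aB}). At any finite time the solution therefore has a smooth limit, from which it can be continued. It follows that it exists for all $t\geq0$.

By (\ref{decay}), $\gamma$ converges in $H^{s+1}$ to a metric $\gamma_\infty$, and by (\ref{aux}) this limit has $\cR_{ij}=2k\gamma_{ij}$. It is thus smooth in harmonic coordinates~\cite{DK} and has constant curvature $k$. When $k<0$, it is isometric to $\gamma_0$, because a compact 3-manifold carries at most one metric of a given constant negative curvature, up to isometry~\cite{Mo}.

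Lastly, consider a future-directed causal geodesic with tangent $\ell^a$ and affine parameter $\lambda$. Its energy $\nu=-u_a\ell^a=N\dd t/\dd\lambda$ obeys
\[
{\frac{\dd\nu}{\dd\lambda}}=-\ell^a\ell^b\tilde\nabla_bu_a\leq C(|\chi|+|A|)\,\nu^2\,.
\]
For an autoparallel of the full connection there is an extra term, $-2\phi h_{ab}\ell^a\ell^b\leq0$. In both cases $\dd\ln\nu/\dd t\leq C\e^{-\beta t}$. Hence $\nu$ is bounded and $\lambda\to\infty$ as $t\to\infty$. We have proved the following.

\begin{theorem}\label{th1}
Let $\phi_0>0$, $0\leq w\leq1$ and $s\geq2$. Suppose that either $K=-1$, or $K=0$ and $w>0$. There are constants $\beta,d_0,C>0$ such that all data with $d\leq d_0$ generate a smooth solution of (\ref{EC}) and (\ref{closure}) on $[0,\infty)\times\Sigma$. Its causal geodesics and autoparallels are future complete, and
\[
\cN(t)+\|\gamma(t)-\gamma_\infty\|_{s+1}\leq Cd\,\e^{-\beta t}\,,
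\]
where $\gamma_\infty$ has constant curvature $k$ and $\|\gamma_\infty-\gamma_0\|_{s+1}\leq Cd$. When $K=-1$, the metric $\gamma_\infty$ is isometric to $\gamma_0$, and $\beta$ may be any positive number below $\beta_*$ (with $d_0$ and $C$ depending on $\beta$).
\end{theorem}

In general units, $\beta_*=2\phi_0-\sqrt{4\phi_0^2-1/a_0^2}$. For dust, this is the decay rate of the slower homogeneous mode of (\ref{P2}), which is the rate found in~\cite{KTBI}. The threshold $\beta_*$ is then optimal, and neither inhomogeneity nor nonlinearity lowers it.

\subsection{Open Friedmann-like universes}\label{ssOFU}
The hyperbolic static model also attracts solutions that start far from it. Let $k<0$ and $0\leq w<1$, and consider any open FRW solution with $\Theta>0$ initially. This includes all those whose scale factor $a$ is initially increasing. Put $x=\ln a$, $\cH=\Theta/3$ and $m(\ve)=(\kappa\rho+\Lambda)/3$. The Friedmann equation reads $\cH^2=m+\e^{-2x}$, so $\cH$ stays positive and
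\begin{equation}
x'=N\cH-1\,,\qquad \ve'=f-3N\cH\,. \label{plane}
\end{equation}
The only equilibrium is the static model, and it is a sink by (\ref{P2}).

Every orbit is bounded to the future. Indeed, for $\ve\geq0$ we have $f\leq3$ and $N\cH\geq c\,\e^{(1-w)\ve/2}$, so $\ve$ is bounded above. Then $N$ is bounded away from zero, and $x'\geq N\e^{-x}-1$ shows that $x$ is bounded below. Hence $\cH$ is bounded, and $f/N\geq\e^{-\ve}$ shows that $\ve$ is bounded below. To bound $x$ from above, note that
\begin{equation}
{\frac{f}{3N\sqrt m}}={\frac{\sqrt m\,\e^{-\ve}}{1+k}}
\end{equation}
decreases with $\ve$ and equals $(1+k)^{-1/2}>1$ at $\ve=0$. There are thus constants $x_1$ and $\ve_1>0$ such that $\ve'\geq c$ whenever $x\geq x_1$ and $\ve\leq\ve_1$. During any period with $x\geq x_1$, the variable $\ve$ exceeds $\ve_1$ after a bounded time and stays above it. From then on $(\ve+3x)'=f-3<0$. Since $\ve$ and $x'$ are bounded, so is $x$.

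There are no periodic orbits either. Let $\Omega=\e^{3x}\rho/\cH$, so that $\Omega N\cH=\rho_0\e^{3x+\ve}$. Using $\rho f\propto m$ and $f\,\dd m/\dd\ve=2m$, we find
\begin{equation}
\partial_x(\Omega x')+\partial_\ve(\Omega\ve')=-\partial_x\Omega+\partial_\ve(\Omega f)=-\Omega\left(3+{\frac{\e^{-2x}}{\cH^2}}\right)+\Omega\left(2-{\frac{m}{\cH^2}}\right)=-2\Omega\,,
\end{equation}
and Dulac's criterion applies. By the Poincar\'e-Bendixson theorem, every orbit tends to the static model. At some finite time it therefore has $d<d_0/2$. Solutions depend continuously on their data over finite times, so all nearby solutions have $d<d_0$ at that time and Theorem~\ref{th1} applies to them.

\begin{corollary}\label{cor1}
Let $0\leq w<1$, $\phi_0>0$ and $4\phi_0^2>(1+w)\Lambda/(1+3w)$. Consider any open FRW solution with spatial sections $\Sigma$ and $\Theta>0$. All data sufficiently close to its data in the $C^\infty$ topology generate a future complete solution, which converges exponentially to the hyperbolic static universe.
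\end{corollary}

\section{The unstable models}\label{sUM}
We now show that Theorem~\ref{th1} covers all the stable cases. Homogeneous perturbations suffice, except for flat dust.

\subsection{Homogeneous instabilities}\label{ssHI}
For FRW solutions, (\ref{zexact}) is an autonomous system for $(\ve,z)$. Its linearisation has the exponents
\begin{equation}
-1\pm\sqrt{1+(1+3w)k}\,. \label{expo}
\end{equation}
When $K\neq0$, every small $(\ve,z)$ defines FRW data, with the scale factor fixed by (\ref{constr}). When $K=0$, the flat FRW data form an invariant curve, $z=-2\ve+O(\ve^2)$, on which the exponent is $-2$.

If $\phi_0>0$ and $K=+1$, one exponent is positive. If $\phi_0<0$, the future lies towards $t\to-\infty$, and for each $K$ there is an admissible exponent with negative real part. In all these cases the unstable manifold theorem provides a non-static solution that tends to the static one in the infinite past. Its data at early times are arbitrarily small perturbations, which later leave a fixed neighbourhood of the static state. These models are therefore unstable, in agreement with the linear analysis of~\cite{KTBI}.

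\subsection{Collapse of the flat dust model}\label{ssCFD}
The remaining case has $\phi_0>0$ and $w=0=K$. Here $N=1$, $\Lambda=1$, the flow lines are geodesics, and $t$ is their proper time. With $r=\kappa\rho$ and $\cH=\Theta/3$, Eqs.~(\ref{cont}) and (\ref{Ray}) become
\begin{equation}
r'=(2-3\cH)r+2\,,\qquad \cH'=\cH-\cH^2-{\frac16}\,(r-2)-{\frac13}\,|\sigma|^2\,, \label{dust}
\end{equation}
along each flow line. Let $(r_*,\cH_*)$ solve (\ref{dust}) with $\sigma=0$ and the same initial values. Then $r_*$ stays positive, and
\begin{align}
(r-r_*)'&=(2-3\cH)(r-r_*)+3r_*(\cH_*-\cH)\,,\nonumber\\
(\cH_*-\cH)'&={\frac16}\,(r-r_*)+(1-\cH-\cH_*)(\cH_*-\cH)+{\frac13}\,|\sigma|^2\,.
\end{align}
This linear system has non-negative off-diagonal coefficients, a non-negative source and zero initial values. Therefore $r\geq r_*$ for as long as both solutions exist, whatever the shear does.

Now put $H=\cH_*-1$ and $q=(r_*+1)/3-\cH_*^2$. Then
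\begin{equation}
q'=-2Hq\,,\qquad H'=-2H-{\frac32}\,H^2-{\frac12}\,q\,, \label{qH}
\end{equation}
and (\ref{constr}) gives $q(0)=(\cR-|\sigma|^2)/6$. Suppose that $q(0)>0$ and that the solution of (\ref{qH}) exists for all $t>0$. Since $q$ stays positive, $H\leq H(0)\e^{-2t}$, and so $q\geq q_1\equiv q(0)\e^{-|H(0)|}$. It follows that $H'\leq-2H-q_1/2$. Hence $H\leq-q_1/8$ at late times, and $q\to\infty$. But $H'\leq2-H^2-q/2$, so eventually $H'\leq-1-H^2$, which forces $H$ to diverge in finite time. This is a contradiction.

The solution of (\ref{qH}) thus ends at a finite time $t_*$. As $H$ is bounded above, and $q$ is bounded whenever $H$ is, $H$ must be unbounded below. It is decreasing once $H<-4/3$, so $H\to-\infty$. Then $r_*=3q+3\cH_*^2-1\to\infty$, and $r\geq r_*$ gives the following.

\begin{theorem}\label{th2}
Let $\phi_0>0$ and $w=0=K$. Suppose that the initial data, of any size, satisfy $\cR>|\sigma|^2$ at some point. Then there is a finite time $t_*$ such that no smooth solution contains the flow line from that point up to proper time $t_*$. If the flow line exists for all $t<t_*$, the density on it diverges as $t\to t_*$.
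\end{theorem}

The hypothesis defines an open set of data, and this set comes arbitrarily close to the static data. To see this, take $\sigma=0$, $\Theta=3$ and $\gamma=\zeta^4\gamma_0$, where $\zeta$ is any non-constant function close to unity. Then $\cR=-8\zeta^{-5}\Delta_0\zeta$, with $\Delta_0$ the flat Laplacian, is positive somewhere. The constraints hold with $\kappa\rho=2+\cR/2>0$. The flat dust model is therefore unstable. Combining this with \S~\ref{ssHI} and Theorem~\ref{th1} completes the classification.

\begin{theorem}\label{th3}
For $0\leq w\leq1$ and $\phi_0\neq0$, a spatially compact static FRW solution of (\ref{EC}) and (\ref{closure}) is stable if and only if $\phi_0>0$ and either $K=-1$, or $K=0$ and $w>0$.
\end{theorem}

\section{Discussion}\label{sD}
We have replaced the homogeneous linear test of the static torsional universes with a complete nonlinear one. A positive torsion scalar acts as friction on all the perturbations. Whether friction is enough depends on the restoring force, which can come from negative spatial curvature or from pressure. In the hyperbolic model, curvature restores perturbations of every wavelength, even for dust. In the flat model pressure is needed. Without it, a region of positive curvature behaves like a small closed universe. Friction slows its contraction but cannot stop it, and this effect is invisible at linear order.

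The auxiliary metric connects these results to other work. In the static state $\hat g_{ab}$ expands linearly in its own proper time. For dust, the equations it obeys are those of mimetic gravity with an inverse-square potential~\cite{CMV}. For $w>0$, they are those of a scalar field with a scaling Lagrangian~\cite{PT}. In particular, the case $w=1$ and $K=0$ lies on the boundary between the accelerated and the decelerated power-law solutions, whose stability was studied in~\cite{Ri} and~\cite{Be} respectively.

Our conclusions concern the matter model (\ref{EC}), in which the torsion stays vectorial and aligned with the flow. We have not considered matter with other kinds of spin. Nor have we addressed the microscopic origin of vectorial spin, which minimally coupled Standard Model fields do not carry~\cite{ILQ}. For flat space with $w>0$ our proof uses compactness in an essential way, and it does not cover perturbations on $\mathbb{R}^3$.

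\appendix

\section{Local existence}\label{aA}
We construct $\hat g_{ab}$ and $\psi$, and then set $g_{ab}=\e^{-2\psi}\hat g_{ab}$. On the slice $\psi=0$, the metric $\hat g_{ab}$ has first fundamental form $\gamma$ and second fundamental form $\sigma+\Theta\gamma/3$. Conditions (\ref{constr}) are the Einstein constraints for the fluid (\ref{hat}).

Suppose that $w>0$, and let $Z=-\hat g^{ab}\partial_a\psi\,\partial_b\psi$. Relation (\ref{closure}) reads $\e^{2\psi}Z=(\rho/\rho_0)^{2w/(1+w)}$. The energy-momentum tensor of (\ref{hat}) is then $2\mathcal{P}_Z\,\partial_a\psi\,\partial_b\psi+\mathcal{P}\hat g_{ab}$, where
\begin{equation}
\mathcal{P}(\psi,Z)=\e^{-2\psi}\left[w\rho_0\left(\e^{2\psi}Z\right)^{(1+w)/2w}-\Lambda/\kappa\right].
\end{equation}
Its conservation is equivalent to a quasilinear wave equation for $\psi$, with principal part $[\hat g^{ab}-(w^{-1}-1)\hat u^a\hat u^b]\,\partial_a\partial_b\psi$. In harmonic coordinates, $(\hat g_{ab},\psi)$ thus obeys a diagonal system of quasilinear wave equations. Its coefficients and sources contain at most first derivatives, and the initial slice is spacelike for both cones. Such systems have unique local smooth solutions, which depend continuously on the data~\cite{CB}. This is the reduction used for irrotational fluids in~\cite{RS}. The explicit dependence on $\psi$ adds only lower-order terms.

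For $w=0$, set $\tau=\e^\psi$ and $\varrho=\tau^{-2}\rho$. Then $\hat u_a=-\partial_a\tau$, and the equations are
\begin{equation}
\hat G_{ab}=\kappa\varrho\,\hat u_a\hat u_b-\Lambda\tau^{-2}\hat g_{ab}\,,\quad \hat u^b\hat\nabla_b\hat u^a=0\,,\quad \kappa\hat\nabla_a(\varrho\hat u^a)=2\Lambda\tau^{-3}\,,\quad \hat u^a\partial_a\tau=1\,. \label{dustsys}
\end{equation}
Conversely, a solution of (\ref{dustsys}) with $\hat u^a$ the unit normal to the slice $\tau=1$ has $\hat u_a=-\partial_a\tau$, by the Gauss lemma. The source in the first equation is then conserved. We follow the treatment of ordinary dust in~\cite{CB}. Write the first equation in harmonic coordinates, apply $\hat u^e\partial_e$ to it, and use the other three to remove the derivatives of $\varrho$, $\hat u^a$ and $\tau$ along the flow. The principal operator becomes $\hat u^e\hat g^{cd}\partial_e\partial_c\partial_d$, which is strictly hyperbolic because $\hat u^a$ is timelike. The other three equations have principal operator $\hat u^e\partial_e$.

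Assign the weights $m_I=3,2,1,1$ to the unknowns $\hat g,\hat u,\varrho,\tau$, and $n_J=0,1,0,0$ to their equations. The $J$-th principal operator has order $m_J-n_J$. Its coefficients, and all the other terms of that equation, contain at most $m_I-n_J-1$ derivatives of the $I$-th unknown. The initial slice is spacelike for all the operators. Under these hypotheses Leray's theorem~\cite{CB} gives a unique local smooth solution, depending continuously on the data. We take the initial second derivatives of $\hat g_{ab}$ from the undifferentiated equation, which is then recovered by integrating along the flow.

In both cases the source is conserved, so the harmonic gauge condition propagates in the usual way. Since $\Sigma$ is compact and $\partial_a\psi$ is timelike, the level sets of $\psi$ and the flow lines provide the coordinates of \S~\ref{ssKC} for a short time.

\section{Commutators and higher derivatives}\label{aB}
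Let $\mathrm{Rm}$ be the Riemann tensor of $\gamma$. In three dimensions it is determined by $\cR_{ij}$. By (\ref{aux}), it is the sum of a parallel tensor proportional to $k$ and a part whose $H^s$ norm is at most $C\cN$. Iterating (\ref{comm}) and the Ricci identity gives
\begin{align}
r_1&=\sum_{a+l=s}\D^a\chi*\D^{l+1}\ve\,,\qquad r_2=\sum_{a+l=s+1}\D^a\chi*\D^{l+1}\ve\,,\nonumber\\
r_3&=\D^{s+1}Q_0+\sum_{a+l=s}\left[\D^a\chi*\D^{l+1}z+w\D^{a+1}(N^2)*\D^{l+2}\ve+wN^2\D^a\mathrm{Rm}*\D^{l+1}\ve\right],\nonumber\\
r_4&=\D^sQ-(1+k)\D^s\sigma+\sum_{a+l=s}\D^a\chi*\D^lE+\sum_{a+l=s-1}\left[\D^{a+1}N*\D^{l+1}B+N\D^a\mathrm{Rm}*\D^lB\right].\nonumber
\end{align}
The remainder $r_5$ has the form of $r_4$, with $E$ and $B$ exchanged and no $\D^s\sigma$ term. Note that $r_2$ contains $\D^{s+2}\ve$, but it is needed only when $w>0$. By (\ref{Sob}) and (\ref{aux}), every term in (\ref{rem}) is at most $C\cN^2$, except for $\D^s\sigma$ and the terms from the parallel part of $\mathrm{Rm}$. These are bounded by a constant times the left-hand side of (\ref{low}). This proves (\ref{rem}).

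For a symmetric trace-free tensor $J$, one has the pointwise identity
\[
|\D J|^2-\D_kJ_{li}\D^lJ^{ki}=|\curl J|^2+{\frac12}\,|\dv J|^2\,.
\]
Integrating the second term by parts twice gives the standard formula
\begin{equation}
\|\D J\|^2=\|\curl J\|^2+{\frac32}\,\|\dv J\|^2+\int_\Sigma\mathrm{Rm}*J*J\,. \label{Hodge}
\end{equation}
Apply it to the last two indices of $\D^j\sigma$, for $0\leq j\leq s$. Commuting $\D^j$ with the curl and the divergence produces terms $\D^a\mathrm{Rm}*\D^l\sigma$ with $a+l=j-1$. Hence $\|\D^{j+1}\sigma\|\leq C(\|B\|_j+\|\theta\|_{j+1}+\|\sigma\|_j)$, and (\ref{ell}) follows by induction.

Finally, let $\cN_n$ and $\cT_n$ be the quantities $\cN$ and $\cT$ with $s$ replaced by $n>s$. Suppose that (\ref{boot}) holds and that $\cN_{n-1}$ is bounded on a finite time interval. In each product in the remainders, at most one factor is not controlled by $\cN_{n-1}$, since $n\geq3$. The remainders are thus bounded by $C(1+\cN_n)$. The argument of \S~\ref{ssHOE} then gives $c\,\cN_n^2\leq\cT_n+C$ and $\dd\cT_n/\dd t\leq C(1+\cN_n^2)$. By Gr\"onwall's inequality $\cN_n$ is bounded. Induction on $n$, together with (\ref{chi}), bounds all the derivatives of the solution.

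\section{Spatial averages in flat space}\label{aC}
Here we prove (\ref{F0pos}) for $k=0$ and $w>0$. Every compact flat manifold is finitely covered by a torus, so we may assume that $\Sigma$ is a torus, with Cartesian coordinates $x^i$. By (\ref{boot}), $\gamma$ is within $C\delta$ of $\gamma_0$ in $C^{1,1/2}$. At a fixed time, solve $\Delta y^i=0$ with $y^i-x^i$ periodic. The Schauder estimates show that the $y^i$ are global coordinates, in which $\gamma_{ij}-\delta_{ij}$ is $O(\delta)$ in $C^1$. In these harmonic coordinates~\cite{DK},
\begin{equation}
\cR_{ij}=-{\frac12}\,\gamma^{lm}\partial_l\partial_m\gamma_{ij}+O(|\partial\gamma|^2)\,. \label{harm}
\end{equation}
Together with (\ref{aux}), this gives $\|\partial^2\gamma\|\leq C\cN+C\delta(\|\partial^2\gamma\|+\|\partial\gamma\|)$. Let an overbar denote the coordinate average of each component. Since $\overline{\partial\gamma}=0$, the Poincar\'e inequality yields $\|\gamma-\overline\gamma\|+\|\partial\gamma\|\leq C\cN$.

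Averaging (\ref{harm}) and integrating by parts, we find that $\overline{\cR_{ij}}=O(\cN^2)$. Likewise $\overline{\D_i\D_j\ve}=O(\cN^2)$. The same holds for the traces and the trace-free parts of these tensors, because replacing $\gamma$ by $\overline\gamma$ changes their averages by $O(\cN^2)$. Now (\ref{P1}), (\ref{P3}) and (\ref{P5}) give
\begin{equation}
\cR=4(z+2\ve)+Q\,,\qquad \cR_{\langle ij\rangle}=-(\xi+2\sigma)_{ij}-w\D_{\langle i}\D_{j\rangle}\ve+Q\,.
\end{equation}
For both pairs $(X,Y)=(\ve,z)$ and $(\sigma,\xi)$, the average of $Y+2X$ is therefore $O(\cN^2)$. Since $Y+2X=(Y+bX)+(2-b)X$, it follows that $|\overline X|\leq C\|Y+bX\|+C\cN^2$.

On the other hand, (\ref{forms}) and (\ref{Hodge}) give $\|\D X\|^2\leq C\langle PX,X\rangle+C\cN^3$, because $w>0$. Also $\|\partial X\|\leq C\|\D X\|+C\cN^2$. The Poincar\'e inequality now yields
\begin{equation}
\|X\|^2\leq C\left(\|Y+bX\|^2+\langle PX,X\rangle\right)+C\cN^3\,,
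\end{equation}
with $C$ independent of $b\in(0,1)$. For small $b$, the negative term in (\ref{F}) is thus at most half the sum of the other two, up to $O(\cN^3)$. That sum controls $\|X\|^2+\|Y\|^2$ up to $O(\cN^3)$, which proves (\ref{F0pos}).

\end{document}
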